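\documentclass[12pt,a4paper]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\tr}{{\rm Trace}}
\newcommand{\dv}{{\rm div}}
\newcommand{\area}{{\rm Area}}

\begin{document}
\title[Curvature estimates for biharmonic hypersurfaces]
{Blow-up limits and curvature estimates for biharmonic hypersurfaces
in Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize We determine, in every dimension, how the curvature of
proper biharmonic hypersurfaces in Riemannian manifolds can blow up.
Each blow-up limit is a minimal cylinder which either splits off a
plane or has constant scalar curvature, and each non-flat properly
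embedded cylinder of these two kinds occurs. As a consequence, proper
biharmonic hypersurfaces of dimension $m\le 3$ satisfy an interior
curvature estimate with no assumption on area, topology or stability.
This estimate is false for every $m\ge 4$, but it holds in all
dimensions for mean convex hypersurfaces with bounded area ratios. We
deduce compactness and finiteness theorems, and show that the
classification of biharmonic hypersurfaces in $S^3$ and $S^4$ is stable
under perturbations of the metric.}
\end{quote}

\section{Biharmonic hypersurfaces and their curvature}

We work in the smooth category. Hypersurfaces are connected, have
dimension $m\ge 2$ and no boundary, and are immersed unless we say that
they are embedded.\\

A map between Riemannian manifolds is biharmonic if it is critical for
the integral of the squared norm of its tension field (\cite{Ji}). Let
$\varphi:M^m\longrightarrow N^{m+1}$ be an isometric immersion with unit
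normal $\xi$, shape operator $A=-\nabla^N\xi$ and mean curvature $H$, and
put
\[
f=mH=\tr\,A,\qquad \rho=\Ric^N(\xi,\xi),\qquad
\theta=(\Ric^N(\xi))^{\top}.
\]
By a theorem of Ou (\cite{Ou}, Theorem 2.1), $\varphi$ is a
{\bf biharmonic hypersurface} exactly when
\begin{equation}\label{BH}
\begin{cases}
\Delta f=(|A|^2-\rho)f,\\
\big(A+\frac f2 I\big)\nabla f=f\theta,
\end{cases}
\end{equation}
where $\Delta=\dv\,\nabla$. It is {\bf proper biharmonic} if, in
addition, $H\not\equiv0$. We call a hypersurface {\bf mean convex} if its
mean curvature vector vanishes nowhere. Passing to a double cover when
necessary, we take $\xi$ to be globally defined.\\

The following results form the background of this paper.
\begin{itemize}
\item[1.] {\em Euclidean and hyperbolic spaces}: Chen's conjecture says
that biharmonic submanifolds of Euclidean space are minimal. The
hypersurface case and its hyperbolic analogue were recently settled in
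all dimensions; see Wang \cite{W1}, Fu, Hong and Yang \cite{FHY}, and the
work of Abraham cited in \cite{FHY}. The case of surfaces of any
codimension is treated in \cite{W2}.
\item[2.] {\em Spheres}: Balmu\c{s}, Montaldo and Oniciuc \cite{BMO1}
conjectured that a proper biharmonic hypersurface of $S^{m+1}$ is part of
$S^m(1/\sqrt2)$ or of $S^p(1/\sqrt2)\times S^q(1/\sqrt2)$ with $p\ne q$.
All of these have $|A|^2=m$. The conjecture holds in $S^3$ (\cite{CMO})
and for complete hypersurfaces of $S^4$ (\cite{BMO2}; \cite{FO},
Theorem 4.6).
\item[3.] {\em General ambient spaces}: Here proper examples are
plentiful (\cite{Ou}), and they exist even in negative curvature
(\cite{OT}). Rigidity theorems have been obtained under further
assumptions, such as $H\in L^2$ (\cite{NU}), a lower bound for the Ricci
curvature of $M$ (\cite{Ma}), or constant scalar curvature (\cite{MO}).
\item[4.] {\em Minimal hypersurfaces}: Small catenoids show that these
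satisfy no universal curvature estimate. Compactness theorems for them,
such as that of Choi and Schoen \cite{CS}, require control of the
topology or of the Morse index.
\end{itemize}

No classification can be expected in a general Riemannian manifold.
However, the statements in items 1 and 2 have a consequence that makes
sense in any ambient space: the curvature of a proper biharmonic
hypersurface is bounded in terms of that of $N$. We ask to what extent
this remains true. The reduction to ordinary differential equations used
in space forms is not available, because the gradient lines of $H$ need
not be geodesics.

In Section 2 we classify the blow-up limits of proper biharmonic
hypersurfaces in all dimensions (Theorem \ref{Main}), and derive interior
curvature estimates (Theorem \ref{Est}). To our knowledge these are the
first such estimates in a general ambient space. In Section 3 we realize
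every properly embedded hypersurface on our list as a blow-up limit. This
shows that the unconditional estimate holds precisely for $m\le3$.
Section 4 contains compactness and finiteness theorems for closed
hypersurfaces, and an application to nearly round spheres. We do not
settle Chen's conjecture in higher codimension, or the conjecture in
item 2.

\section{The blow-up limits of biharmonic hypersurfaces}

Suppose that pointed Riemannian manifolds $N_j$ converge smoothly to
$\R^{m+1}$. We regard their metrics as being defined on larger and larger
balls of $\R^{m+1}$. Pointed hypersurfaces
$\varphi_j:(M_j,q_j)\longrightarrow N_j$ {\bf converge} to a complete
pointed hypersurface $(\Sigma,q)$ of $\R^{m+1}$ if there are open sets
$\Omega_j$ exhausting $\Sigma$ and embeddings
$\iota_j:\Omega_j\longrightarrow M_j$, with $\iota_j(q)=q_j$, such that
$\varphi_j\circ\iota_j$ converges smoothly on compact sets to the
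immersion of $\Sigma$. We use $\iota_j$ to regard
$A_j,f_j,\rho_j,\theta_j$ as objects on $\Sigma$. The same definition
applies with $S^{m+1}$ in place of $\R^{m+1}$.

\begin{lemma}\label{Conv}
Suppose that the $\varphi_j$ are biharmonic, and that $|A_j|\le C$ on
compact intrinsic balls $\overline B(q_j,R_j)$ with $R_j\to\infty$. Then
a subsequence converges to a complete biharmonic hypersurface.
\end{lemma}
\begin{proof}
Near each point $M_j$ is a graph over a disc of fixed size, with a
uniform $C^2$ bound. The first equation of (\ref{BH}) then has Lipschitz
principal coefficients, bounded lower order coefficients and a bounded
right side. Hence $f_j$ is locally bounded in $C^{1,\alpha}$. The
Schauder estimates for the equation $\tr\,A_j=f_j$ bound the graph in
$C^{3,\alpha}$. Using the two equations alternately, we bound all
derivatives. The lemma now follows from the Arzel\`a--Ascoli theorem for
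immersions (\cite{Sm}).
\end{proof}

By a {\bf blow-up limit} we mean a complete hypersurface of $\R^{m+1}$,
with $A$ bounded and $A\not\equiv0$, which is a limit in the above sense
of proper biharmonic hypersurfaces.

\begin{theorem}\label{Main}
Every blow-up limit $\Sigma^m$ is minimal and has one of the following
forms:
\begin{itemize}
\item[(i)] $\Sigma=\Sigma'\times\R^2$, where $\Sigma'$ is a minimal
hypersurface of $\R^{m-1}$;
\item[(ii)] $\Sigma=\Sigma'\times\R$, where $\Sigma'$ is a minimal
hypersurface of $\R^{m}$ on which $|A|$ is a positive constant.
\end{itemize}
A blow-up limit of mean convex biharmonic hypersurfaces has the form
{\rm (ii)}.
\end{theorem}

We will rescale $f_j$ so that it converges to a nonzero solution of a
linear overdetermined system on $\Sigma$. The difficulty is that $f_j$
may oscillate faster and faster. The next lemma will confine such
oscillations to the Euclidean factor of $\Sigma$, namely
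\[
E=\{e\in\R^{m+1}:\langle e,\xi\rangle=0\ \mbox{on}\ \Sigma\}.
\]
Each $e\in E$ defines a parallel tangent field. Thus a complete $\Sigma$
is a cylinder $\Sigma''\times E$.

\begin{lemma}\label{Null}
Let $\Sigma^m$ be a complete minimal hypersurface of $\R^{m+1}$, and let
$U$ be the open set on which $A$ has maximal rank.
\begin{itemize}
\item[(1)] If $u$ is real analytic on a connected open set $V\subset U$
and $A\nabla u=0$, then $\nabla u$ takes its values in $E$.
\item[(2)] There is a coordinate ball $V\subset U$ on which the fields
$A\partial_1,\ldots,A\partial_m$ and their iterated Lie brackets span a
distribution of rank at least $m-\dim E$.
\end{itemize}
\end{lemma}
\begin{proof}
We use the classical theory of relative nullity (see \cite{DT},
Chapter 7). On $U$ the distribution $K=\ker A$ is integrable, and its
leaves are totally geodesic in $\R^{m+1}$. They are complete because
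$\Sigma$ is. For $X\in K$ the splitting tensor
$C_X:K^\perp\longrightarrow K^\perp$ is defined by
$C_XY=-(\nabla_YX)_{K^\perp}$. Along a geodesic $\gamma$ of a leaf,
$C=C_{\gamma'}$ satisfies
\begin{equation}\label{Ric}
C'=C^2.
\end{equation}
A real eigenvalue $a$ of $C(0)$ gives the eigenvalue $a/(1-at)$ of
$C(t)$. Since $C$ is defined for all $t\in\R$, we must have $a=0$.

(1) The field $W=\nabla u$ is a section of $K$, and
\[
\langle C_WY,Z\rangle=-{\rm Hess}\,u\,(Y,Z),\qquad Y,Z\in K^\perp .
\]
So $C_W$ is symmetric, and therefore $C_W=0$. For $X\in K$ and
$Y\in K^\perp$ we also have
${\rm Hess}\,u\,(X,Y)=\langle\nabla_XW,Y\rangle=0$. Writing $D$ for the
ordinary derivative of $\R^{m+1}$-valued functions, we obtain
\begin{equation}\label{DY}
D_YW=\nabla_YW+\langle AY,W\rangle\xi=0,\qquad Y\in K^\perp.
\end{equation}

Let $\mathcal E_k$ be the $C^\infty(V)$-module generated by the fields
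$D_{X_1}\cdots D_{X_i}W$, where $0\le i\le k$ and $X_1,\ldots,X_i$ are
sections of $K$. Its elements are sections of $K$, since the leaves are
affine. Clearly $D_X\mathcal E_k\subset\mathcal E_{k+1}$ for sections $X$
of $K$. We claim that $D_Y\mathcal E_k\subset\mathcal E_k$ for sections
$Y$ of $K^\perp$. For $k=0$ this is (\ref{DY}). If it holds for $k$ and
$Z\in\mathcal E_k$, then
\[
D_YD_XZ=D_XD_YZ+D_{[Y,X]}Z\in\mathcal E_{k+1},
\]
which proves it for $k+1$.

Thus all partial derivatives of $W:V\longrightarrow\R^{m+1}$ at a point
$p$ lie in $K_p$. Since $\Sigma$ and $W$ are real analytic,
$W(V)\subset K_p$, and this is true for every $p\in V$. So each value of
$W$ is orthogonal to $\xi$ on $V$, and by analyticity on all of $\Sigma$.

(2) Take analytic coordinates on an open subset of $U$. Near a point at
which the span of these fields has maximal dimension, they span an
analytic involutive distribution $\mathcal D\supset K^\perp$. By the
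Frobenius theorem, $\mathcal D^\perp$ is locally spanned by gradients of
analytic functions. These gradients lie in $K$, so (1) gives
$\mathcal D^\perp\subset E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We have $\rho_j\to0$ and $\theta_j\to0$ smoothly on compact sets. On
$\Sigma$ the bounded function $f$ therefore satisfies
\[
\Delta f^2\ge 2|A|^2f^2\ge\frac2m f^4 .
\]
The Ricci curvature of $\Sigma$ is bounded, so the Omori--Yau maximum
principle (\cite{Ya}) gives $f=0$. This step is well known; compare
\cite{Ma}.

Next we claim that $\Sigma$ has the form (ii) whenever, on some connected
open set $V\subset U$, there is a function $v\not\equiv0$ with
\begin{equation}\label{Lin}
\Delta v=|A|^2v,\qquad A\nabla v=0.
\end{equation}
By the first equation $v$ is analytic, and it is not constant since
$A\neq0$ on $U$. By Lemma \ref{Null}(1), $E\ne0$, and on
$\Sigma=\Sigma''\times E$ the function $v$ locally depends only on the
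variable in $E$. On the other hand, $|A|^2$ depends only on the variable
in $\Sigma''$. So $|A|^2=\Delta v/v$ is constant on an open set, and hence
on $\Sigma$. This proves the claim.

Suppose that the $M_j$ are mean convex. The positive functions
$v_j=f_j/f_j(q)$ satisfy
\begin{equation}\label{Linj}
\Delta_jv_j=(|A_j|^2-\rho_j)v_j,\qquad
\Big(A_j+\frac{f_j}2I\Big)\nabla^jv_j=v_j\theta_j ,
\end{equation}
where $\Delta_j$ and $\nabla^j$ refer to the metric of $M_j$. By the
Harnack inequality and elliptic estimates, a subsequence converges to a
positive solution of (\ref{Lin}) on $\Sigma$. Hence (ii) holds.

In the general case (i) holds if $\dim E\ge2$, so we assume that
$\dim E\le1$. Take $V$ as in Lemma \ref{Null}(2). The vector fields
$Y_i^j=(A_j+\frac{f_j}2I)\partial_i$ converge smoothly to $A\partial_i$,
and the second equation of (\ref{BH}) says that
\[
Y^j_if_j=\langle\theta_j,\partial_i\rangle_j\, f_j .
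\]
Equations of this kind pass to brackets: if $Yf=af$ and $Zf=bf$, then
$[Y,Z]f=(Yb-Za)f$. After shrinking $V$, Lemma \ref{Null}(2) therefore
gives fields $X^j_1,\ldots,X^j_{m-1}$, converging smoothly to pointwise
independent fields, such that
\begin{equation}\label{First}
X^j_af_j=\alpha^j_af_j,\qquad 1\le a\le m-1.
\end{equation}
The functions $\alpha_a^j$ are bounded in every $C^k$ norm. Shrinking $V$
again, choose a fixed field $X$ completing the limit fields to a frame,
and put $w_j=Xf_j$. Let $O_j$ denote any term bounded by
$C(|f_j|+|w_j|)$, with $C$ independent of $j$. By (\ref{First}),
\[
{\rm d}f_j=O_j,\qquad X_a^jX_b^jf_j=O_j,\qquad XX_a^jf_j=O_j,
\]
and so
\[
X^j_aw_j=XX_a^jf_j+[X^j_a,X]f_j=O_j.
\]
Written in the frame $X^j_1,\ldots,X^j_{m-1},X$, the first equation of
(\ref{BH}) becomes $g_j^{mm}Xw_j=O_j$, and $g_j^{mm}$ is bounded away
from zero. Altogether,
\begin{equation}\label{Gron}
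|{\rm d}f_j|+|{\rm d}w_j|\le C(|f_j|+|w_j|)\qquad\mbox{on } V.
\end{equation}
Fix $p\in V$ and put $c_j=|f_j(p)|+|w_j(p)|$. By Gronwall's inequality,
$|f_j|\le Cc_j$ on $V$. If $c_j=0$, then Aronszajn's unique continuation
theorem (\cite{Ar}), applied to the first equation of (\ref{BH}), gives
$f_j\equiv0$ on $M_j$. This is excluded. So the functions $v_j=f_j/c_j$
are uniformly bounded solutions of (\ref{Linj}) on $V$. A subsequence
converges smoothly on compact subsets to a solution $v$ of (\ref{Lin})
with $|v(p)|+|Xv(p)|=1$. Hence (ii) holds.
\end{proof}

An area bound rules out the cylinders of type (ii). Areas are always
counted with multiplicity.

\begin{lemma}\label{Area}
There is no complete minimal hypersurface $\Sigma^n$ of $\R^{n+1}$ with
$|A|\equiv1$ such that $\area(\Sigma\cap B_R(z))\le\Theta R^n$ for some
$\Theta$ and all $z\in\R^{n+1}$, $R>0$.
\end{lemma}
\begin{proof}
We use the standard dimension reduction. The case $n=1$ is trivial, so
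suppose that $\Sigma$ exists with $n\geq2$ as small as possible. Its
intrinsic unit balls $B(p,1)$ have areas between two positive constants.
Hence the area bound makes the immersion $x$ proper. Put
$\sigma=\langle x,\xi\rangle^2/|x|^2$ and
$\Sigma_{a,b}=\{a\le|x|\le b\}$. The monotonicity formula (\cite{Si},
\S17) gives
\begin{equation}\label{Mon}
\int_{|x|\ge1}\frac{\sigma}{|x|^n}<\infty,\qquad
\area(\Sigma_{R,2R})\ge cR^n\quad\mbox{for large }R .
\end{equation}
Suppose that $\int_{B(p,1)}\sigma\ge\delta>0$ whenever $|x(p)|$ is large.
Integrating over $p\in\Sigma_{R,2R}$ and using Fubini's theorem, we get
$\int_{\Sigma_{R/2,4R}}\sigma\ge c'R^n$ for all large $R$. This
contradicts (\ref{Mon}).

So there are points $p_i$ with $|x(p_i)|\to\infty$ and
$\int_{B(p_i,1)}\sigma\to0$, and we may assume that
$x(p_i)/|x(p_i)|\to e$. A subsequence of the translates $\Sigma-x(p_i)$,
pointed at $p_i$, converges to a hypersurface with the same properties as
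$\Sigma$. On the limit, $\langle e,\xi\rangle$ vanishes on a unit ball and
hence everywhere. The limit is therefore a cylinder $\Sigma'\times\R$, and
$\Sigma'$ is an example of dimension $n-1$. This is a contradiction.
\end{proof}

We say that $N$ has {\bf bounded geometry} if it is complete, its
injectivity radius is positive, and each covariant derivative
$\nabla^kR^N$, $k\ge0$, is bounded. Closed manifolds and homogeneous
spaces are examples.

\begin{theorem}\label{Est}
Let $N^{m+1}$ have bounded geometry, let $\Theta>0$, and let
$\varphi:M^m\longrightarrow N$ be a proper biharmonic hypersurface
satisfying one of the following conditions:
\begin{itemize}
\item[(a)] $m\le3$;
\item[(b)] $m=4$ and $M$ is mean convex;
\item[(c)] $M$ is mean convex, and
$\area(\varphi^{-1}(B^N_s(z)))\le\Theta s^m$ for all $z\in N$ and
$s\le1$;
\item[(d)] $\sup|H|\le\Theta\inf|H|$.
\end{itemize}
If $0<d\le1$ and the intrinsic ball $\overline B(p,d)\subset M$ is
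compact, then
\begin{equation}\label{E}
|\nabla^kA|(p)\le\frac{C_k}{d^{\,k+1}},\qquad k=0,1,2,\ldots
\end{equation}
Here $C_k$ depends only on $k$, $m$, the bounds for the geometry of $N$
and, in cases {\rm (c)} and {\rm (d)}, on $\Theta$.
\end{theorem}
\begin{proof}
By scaling and the estimates in the proof of Lemma \ref{Conv}, it is
enough to treat $k=0$. Suppose that there are counterexamples with
$d_j|A_j|(p_j)\to\infty$. As in \cite{CS}, choose $q_j$ maximizing
$(d_j-{\rm dist}(p_j,\cdot))|A_j|$ on $\overline B(p_j,d_j)$, and put
\[
a_j=|A_j|(q_j),\qquad s_j=\tfrac12\big(d_j-{\rm dist}(p_j,q_j)\big).
\]
Then $a_js_j\to\infty$, $a_j\to\infty$, and $|A_j|\le2a_j$ on
$\overline B(q_j,s_j)$. Multiply the ambient metrics by $a_j^2$; this
preserves (\ref{BH}). Lemma \ref{Conv} gives a blow-up limit $(\Sigma,q)$
with $|A|(q)=1$, and we apply Theorem \ref{Main}.

(a) A minimal curve is a line, so the only possibility is that $m=3$ and
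$\Sigma'$ is a minimal surface in $\R^3$ with $|A|\equiv1$. This
contradicts the classical identity $\Delta\log|A|^2=-2|A|^2$.

(b) Now $\Sigma'$ is a complete minimal hypersurface of $\R^4$ with
scalar curvature $-1$. But Cheng and Wan \cite{CW} proved that a complete
minimal hypersurface of $\R^4$ with constant scalar curvature is a
hyperplane.

(c) We have $|A|\equiv1$ on $\Sigma$. The area bound is invariant under
scaling and passes to the limit. This contradicts Lemma \ref{Area}.

(d) The $M_j$ are mean convex, so again $|A|\equiv1$. The limit $v$ of
$f_j/f_j(q_j)$ satisfies $0<v\le\Theta$ and $\Delta v=v$ on $\Sigma$.
This contradicts the Omori--Yau maximum principle.
\end{proof}

\begin{remark}
The constants in (\ref{E}) do not depend on how small $H$ is, although no
such estimate holds when $H\equiv0$. For constant $H\neq0$ the bound for
$|A|$ is the identity $|A|^2=\Ric^N(\xi,\xi)$ of \cite{Ou},
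Corollary 2.2.
\end{remark}

\section{Proper biharmonic cylinders in nearly flat spaces}

We now prove a converse of Theorem \ref{Main}. As in \cite{Ou} and
\cite{OT}, we keep the hypersurface fixed and change the ambient metric.

\begin{theorem}\label{Real}
Let $\Sigma^m$ be a properly embedded minimal hypersurface of $\R^{m+1}$
of type {\rm (i)} or {\rm (ii)}, with $A\not\equiv0$, and let $R>0$. There
are metrics on $\R^{m+1}$, Euclidean outside $B_{R+1}$ and arbitrarily
close to the Euclidean metric in $C^\infty$, for which each component of
$\Sigma\cap B_R$ is proper biharmonic. For type {\rm (ii)} the components
can also be made mean convex. In particular, $\Sigma$ is a blow-up limit.
\end{theorem}
\begin{proof}
In Fermi coordinates near $\Sigma$ the Euclidean metric is
${\rm d}t^2+g_0-2tb_0+t^2c_0$, where $g_0,b_0,c_0$ are the three
fundamental forms of $\Sigma$. Let $g$ be another metric on $\Sigma$, let
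$A$ be a $g$-symmetric endomorphism field, and put $b=g(A\cdot,\cdot)$ and
$f=\tr\,A$. For the metric
\begin{equation}\label{Met}
\bar g={\rm d}t^2+g_t,\qquad g_t=g-2tb+t^2c_0,
\end{equation}
the hypersurface $t=0$ has induced metric $g$ and shape operator $A$. The
shape operators $A_t=-\frac12g_t^{-1}\partial_tg_t$ of the level sets of
$t$ satisfy the Riccati equation
\begin{equation}\label{Riccati}
\partial_t\,\tr\,A_t=|A_t|^2+\Ric(\partial_t,\partial_t).
\end{equation}
At $t=0$ this gives $|A|^2-\rho=\tr_g\,c_0$. The contracted Codazzi
equation gives $\theta=\nabla f-\dv A$. So (\ref{BH}) becomes
\begin{equation}\label{Red}
\begin{cases}
\Delta_gf=(\tr_g\,c_0)f,\\
\dv_g(fA)=\frac14\nabla f^2.
\end{cases}
\end{equation}
The second equation is the conservation law for the stress-energy tensor
of the bienergy (see \cite{LMO}).

Write $\Sigma=\Sigma'\times\R^k$, with $k=2$ for type (i) and $k=1$ for
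type (ii). Let $g'$ and $A'$ be the metric and the shape operator of
$\Sigma'$, and let $\varepsilon>0$. For type (i), take $\lambda>0$, define
a function $\psi$ on $\Sigma'$ by $\sinh2\psi=-|A'|^2/(2\lambda^2)$, and
put
\[
g=g'+e^{2\psi}{\rm d}y_1^2+e^{-2\psi}{\rm d}y_2^2,\qquad
f=\varepsilon e^{\lambda y_1}\cos\lambda y_2 .
\]
For type (ii), let $\lambda$ be the constant $|A'|$ and put
\[
g=g'+{\rm d}y_1^2,\qquad f=\varepsilon e^{\lambda y_1}.
\]
In both cases define
\[
A=A'+\frac{(4-k)f}{4(m-k)}\,I\ \ \mbox{on } T\Sigma',\qquad
A=\frac f4\,I\ \ \mbox{on } T\R^k .
\]
Then $\tr\,A=f$ and $\tr_g\,c_0=|A'|^2$. For type (i) we have
\[
\Delta_gf=\lambda^2(e^{-2\psi}-e^{2\psi})f=|A'|^2f,
\]
and for type (ii) we have $\Delta_gf=\lambda^2f=|A'|^2f$. This is the
first equation of (\ref{Red}).

For the second equation put $B=fA$, and use product coordinates in the
formula
\[
(\dv_gB)_l=\frac1{\sqrt{\det g}}\,\partial_i\big(\sqrt{\det g}\,B^i_l\big)
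-\frac12B^{ij}\partial_lg_{ij}.
\]
We have $\det g=\det g'$, and $g$ does not depend on $y$. So the
components along $\R^k$ are $\partial_l(f^2/4)$. In the components along
$\Sigma'$, the terms coming from $e^{2\psi}$ and $e^{-2\psi}$ cancel. What
remains is $f\,\dv_{g'}A'$, because $f$ depends only on $y$. This vanishes
since $\Sigma'$ is minimal. Thus (\ref{Red}) holds.

Finally, fix a cut-off function $\chi$ which equals $1$ near
$\Sigma\cap\overline B_R$ and has compact support in the intersection of
$B_{R+1}$ with the domain of the Fermi coordinates. Add
$\chi\cdot\big(g-g_0-2t(b-b_0)\big)$ to the Euclidean metric. Near
$\Sigma\cap B_R$ the result agrees with (\ref{Met}). The added term is as
small as we wish in any given $C^l$ norm, if we first take $\lambda$ large
(for type (i)) and then take $\varepsilon$ small. Letting $R\to\infty$, we
obtain the last statement.
\end{proof}

\begin{example}
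Let $m\ge4$, and let $\Sigma'_j$ be the catenoid in $\R^{m-1}$ centered at
the origin, with neck radius $1/j$. By Theorem \ref{Real} there are
metrics $\bar g_j$ on $\R^{m+1}$, Euclidean outside $B_3$ and converging
smoothly to the Euclidean metric, for which
$(\Sigma_j'\times\R^2)\cap B_2$ is proper biharmonic. These hypersurfaces
have uniformly bounded area ratios, and $|A|\to\infty$ at points tending
to the origin. So for every $m\geq4$ the estimate (\ref{E}) fails for
general proper biharmonic hypersurfaces, and mean convexity cannot be
omitted from (b) or (c).
\end{example}

\begin{remark}
The area bound in (c) is tied to the Euclidean analogue of Chern's problem
on minimal hypersurfaces of constant scalar curvature. If $\R^m$ contains
no complete minimal hypersurface of constant negative scalar curvature,
then the proof of (b) shows that the area bound is unnecessary in
dimension $m$. If it contains a properly embedded one, then Theorem
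\ref{Real}, applied to its rescalings, shows that the bound cannot be
omitted. We do not know whether such hypersurfaces exist when $m\ge5$.
\end{remark}

\section{Biharmonic hypersurfaces of a closed manifold}

Let $N$ be closed and connected, and let $\kappa$ be the maximum of
$\Ric^N$ on unit vectors. Let $M$ be a closed proper biharmonic
hypersurface of $N$. At a maximum point of $f^2$ the first equation of
(\ref{BH}) gives $|A|^2\le\rho$. Therefore
\begin{equation}\label{Hb}
mH^2\le\kappa\qquad\mbox{on } M.
\end{equation}

\begin{corollary}\label{Cpt}
Let $\Lambda>0$. Consider the closed proper biharmonic hypersurfaces of
$N^{m+1}$ of area at most $\Lambda$, and assume that they are mean convex
if $m\ge4$. Every sequence of them has a subsequence which converges
smoothly, after reparametrization, to a biharmonic (possibly minimal)
immersion. In particular, they have only finitely many diffeomorphism
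types.
\end{corollary}
\begin{proof}
Embed $N$ isometrically in a Euclidean space. By (\ref{Hb}) the
hypersurfaces have uniformly bounded mean curvature vector in that space.
The monotonicity formula (\cite{Si}, \S17) then gives the area ratio bound
in (c). So Theorem \ref{Est} bounds $A$ and all its derivatives. Intrinsic
unit balls have area bounded from below, and hence the diameters are
bounded. The conclusion follows from the Arzel\`a--Ascoli theorem for
immersions.
\end{proof}

For embedded mean convex hypersurfaces in positive Ricci curvature, the
curvature estimate in turn controls the area.

\begin{corollary}\label{Fin}
Suppose that $\Ric^N>0$, and let $\eta>0$. Each of the following classes
of closed embedded biharmonic hypersurfaces of $N^{m+1}$ has bounded
curvature, bounded area, and only finitely many isotopy classes:
\begin{itemize}
\item[(1)] the mean convex ones, if $m\le4$;
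\item[(2)] those with $|H|\ge\eta$, for any $m$.
\end{itemize}
\end{corollary}
\begin{proof}
The curvature bounds follow from Theorem \ref{Est}; for (2) we use
(\ref{Hb}) and (d). Let $M$ belong to the class, and choose $\xi$ so that
$f>0$. Since $\pi_1(N)$ is finite, $M$ bounds a domain $\Omega$ into which
$\xi$ points. There is a uniform $\delta>0$ such that
$\Phi(p,t)=\exp_p(t\xi)$ has Jacobian at least $\frac12$ on
$M\times[0,\delta]$. By (\ref{Riccati}), each local branch of
$t\circ\Phi^{-1}$ satisfies
\begin{equation}\label{Sup}
|\nabla t|=1,\qquad\Delta^Nt=-\tr\,A_t<0.
\end{equation}

We show that $\Phi$ is injective on $M\times[0,\delta)$, by a version of
Frankel's argument (\cite{Fr}). Let $\tau\in(0,\delta]$ be maximal such
that $\Phi$ is injective on $M\times[0,\tau)$, and suppose that
$\tau<\delta$. For $0<t<\tau$ the point $\Phi(p,t)$ lies in $\Omega$. A
shortest geodesic from $M$ to it starts in the direction $\xi$, so
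injectivity gives ${\rm dist}(\Phi(p,t),M)=t$. By continuity this also
holds for $t=\tau$.

Since $\tau$ is maximal, $M$ is compact and $\Phi$ is locally injective,
two distinct points of $M\times[0,\tau]$ have the same image $z$. By the
preceding paragraph they are $(p_1,\tau)$ and $(p_2,\tau)$, with
$p_1\ne p_2$. Let $t_1,t_2$ be the corresponding branches of $t$ near $z$.
Their gradients at $z$ are different, so $P=\{t_1=t_2\}$ is a smooth
hypersurface near $z$. By injectivity, $t_1\ge\tau$ on $P$. Hence both
gradients are normal to $P$ at $z$, and $\nabla t_2=-\nabla t_1$ there.
The function $t_1+t_2$ thus has a critical point at $z$, and its Hessian
is nonnegative on $T_zP$. The Hessian vanishes in the normal direction
because $|\nabla t_i|=1$. So $\Delta^N(t_1+t_2)\ge0$ at $z$, contrary to
(\ref{Sup}).

It follows that $\area(M)\le2\,{\rm Vol}(N)/\delta$. As in Corollary
\ref{Cpt}, any sequence $M_j$ in the class has a subsequence converging
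smoothly to an immersion of a closed manifold $M_\infty$. The injective
maps $\Phi_j$ converge to a local diffeomorphism on
$M_\infty\times(0,\delta)$, which is therefore injective. So the parallel
hypersurfaces $\Phi_j(M_j\times\{\delta/2\})$ converge to an embedding,
and they are isotopic to each other for large $j$. Each of them is
isotopic to $M_j$, which completes the proof.
\end{proof}

Our last application concerns the classification in item 2 of Section 1.
Call a hypersurface of the unit sphere $S^{m+1}$ {\bf standard} if it is
an equator, $S^m(1/\sqrt2)$, $S^p(1/\sqrt2)\times S^q(1/\sqrt2)$, or a
minimal Clifford hypersurface $S^p(\sqrt{p/m})\times S^q(\sqrt{q/m})$,
where $p+q=m$.

\begin{corollary}\label{Sph}
{\rm (1)} Let metrics $\bar g_j$ on $S^{m+1}$ converge smoothly to the
round metric. If a complete minimal hypersurface $\Sigma$ is a limit of
proper biharmonic hypersurfaces of $(S^{m+1},\bar g_j)$, then it covers an
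equator or a minimal Clifford hypersurface.

{\rm (2)} Let $m\le3$ and $\varepsilon>0$. For every metric in a
sufficiently small $C^\infty$ neighborhood of the round one, the principal
curvatures at any point of any complete proper biharmonic hypersurface are
within $\varepsilon$ of those of a standard hypersurface.
\end{corollary}
\begin{proof}
(1) Suppose that $A\not\equiv0$ on $\Sigma$, and define $U$ and $K$ as in
Lemma \ref{Null}. The leaves of $K$ are again complete. Along their unit
speed geodesics, (\ref{Ric}) is replaced by $C'=C^2+I$. Hence $C_X$ has no
real eigenvalue when $X\ne0$. If $A\nabla u=0$ on an open subset of $U$,
then $C_{\nabla u}$ is a symmetric endomorphism of $K^\perp\neq0$, and so
$\nabla u=0$.

The proof of Lemma \ref{Null}(2) now shows that the fields $A\partial_i$
and their brackets span $T\Sigma$ on some ball $V\subset U$. Consequently
(\ref{Gron}) holds. As in the proof of Theorem \ref{Main}, we obtain
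$v\not\equiv0$ on $V$ with
\[
\Delta v=(|A|^2-m)v,\qquad A\nabla v=0.
\]
Thus $v$ is constant, and $|A|^2=m$ on $V$. By analyticity $|A|^2\equiv m$.
By the theorem of Chern, do Carmo and Kobayashi \cite{CDK}, a minimal
hypersurface of $S^{m+1}$ with $|A|^2\equiv m$ is locally a Clifford
hypersurface. Since $\Sigma$ is complete, it covers one.

(2) Take a sequence of pointed counterexamples, in metrics converging to
the round one. By Theorem \ref{Est}(a) and Lemma \ref{Conv}, a subsequence
converges to a complete biharmonic hypersurface of the round sphere. If
this limit is minimal, it covers a standard hypersurface by (1). If it is
not, the same is true by the classification of complete proper biharmonic
hypersurfaces in $S^3$ and $S^4$ quoted in Section 1. Either case
contradicts the choice of the marked points.
\end{proof}

\begin{remark}
The examples of Section 3 are not closed. We do not know whether mean
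convexity can be removed from Corollary \ref{Cpt} when $m\ge4$. By Theorem
\ref{Main} and Lemma \ref{Area}, the curvature of a sequence of
counterexamples could blow up only along cylinders $\Sigma'\times\R^2$.
\end{remark}

\end{document}
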